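\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{setspace}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}

\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ap}{Ap}

\title{A short proof of Wilf's conjecture for numerical semigroups with large embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Sammartano's theorem that a numerical semigroup
with embedding dimension $\nu$ and multiplicity $m$ satisfies Wilf's conjecture whenever $2\nu\geq m$.
The proof counts elements in only three residue classes modulo $m$,
and it uses no previously settled case of the conjecture.
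\end{abstract}

\section*{Introduction}

The non-negative integer combinations of a set of coprime positive integers form a numerical semigroup $S$,
and they include every integer from some point on.
Finding the first such point, the conductor of $S$, is the Frobenius problem.
In 1978 Wilf \cite{Wi} asked how sparse $S$ can be below its conductor:

\begin{que}\label{wilf}
Let $S$ be a numerical semigroup with conductor $c$ and embedding dimension $\nu$,
and let $n$ be the number of elements of $S$ smaller than $c$.
Does the inequality $c\leq \nu n$ always hold?
\end{que}

The positive answer is known as Wilf's conjecture.
It holds if $\nu\leq 3$ (see \cite{FGH}) and if $c\leq 3m$, where $m$ is the multiplicity of $S$ (see \cite{E1}).
A recent preprint of Svoray \cite{Sv} reduces it to a finite, though infeasible, computation.

Sammartano proved the conjecture for $2\nu\geq m$ (\cite{Sa}, Theorem 18) by counting the elements of $S$ in intervals of length $m$.
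His proof requires a close study of the last two intervals, a separate argument for $m-\nu\leq 2$, and the result for $\nu\leq 3$.
Dhayni \cite{Dh} gave a second proof, with shifted intervals;
it treats $m-\nu=1,2,3$ one at a time and also relies on the result for $\nu\leq3$.
Eliahou \cite{E2} reached the wider range $3\nu\geq m$ by a longer argument,
based on matchings in a graph and on the cases $\nu\leq3$ and $c\leq 3m$.
A few lines are known to suffice when $4\nu>3m$ (\cite{Sv}, (2.6)).
\\

In this paper we derive Sammartano's theorem (cf.\ Theorem \ref{main}) from a single pigeonhole estimate (cf.\ Lemma \ref{key}).
Two ingredients come from earlier work.
The idea of bounding the sum of the two smallest non-zero Ap\'ery elements is in the proof of Lemma 14 of \cite{Sa}.
The numbers $\delta_i$ below are the depths of \cite{E2}, where they are also estimated in pairs.
The new step is to bound that sum by $c+\nu+1$ rather than by the largest Ap\'ery element $c+m-1$,
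which makes the analysis of borderline cases unnecessary (cf.\ Remark \ref{why}).

For general background we refer to \cite{RG}, and for a survey of the conjecture to \cite{De}.

\section{Preliminaries}

A \emph{numerical semigroup} is a subset $S$ of $\mathbb{N}=\{0,1,2,\ldots\}$ that contains $0$,
is closed under addition and omits only finitely many natural numbers.
Its \emph{conductor} $c$ is the least integer such that every integer $x\geq c$ lies in $S$;
thus $c-1$ is the Frobenius number.
Its \emph{multiplicity} $m$ is its least positive element.
The \emph{minimal generators} are the positive elements of $S$ that are not sums of two positive elements of $S$,
and their number $\nu$ is the \emph{embedding dimension}.
We put $n=|S\cap[0,c-1]|$.
Wilf's inequality is trivial for $S=\mathbb{N}$, where $c=0$, so we assume throughout that $S\neq\mathbb{N}$.
Then $\nu\geq2$.

Taking the least element of $S$ in each residue class modulo $m$, we obtain the \emph{Ap\'ery set}
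\[
\ap(S)=\{w\in S : w-m\notin S\}=\{0=w_0<w_1<\cdots<w_{m-1}\}.
\]
The elements of $S$ in the class of $w_i$ are $w_i,\,w_i+m,\,w_i+2m,\ldots$;
let $\delta_i$ be the number of them that are smaller than $c$.
The first one not counted is $w_i+\delta_i m$, so
\begin{equation}\label{depth}
n=\delta_0+\delta_1+\cdots+\delta_{m-1}
\qquad\text{and}\qquad
w_i+\delta_i m\geq c\quad\text{for all } i.
\end{equation}
In particular $c\leq m\delta_0$. We need one more standard fact.

\begin{lem}\label{sums}
All but at most $\nu$ elements of $\ap(S)$ have the form $w_h+w_k$ with $h,k\geq1$.
\end{lem}

\begin{proof}
The minimal generator $m$ is not in $\ap(S)$, so at most $\nu$ elements of $\ap(S)$ are zero or minimal generators.
Any other element is a sum $x+y$ of two positive elements of $S$.
If $x-m$ or $y-m$ were in $S$, then $x+y-m$ would be in $S$ too. Hence $x,y\in\ap(S)$.
\end{proof}

\section{Main Results}

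We complement the bound $c\leq m\delta_0$ with a second bound on the conductor.

\begin{lem}\label{key}
If $j\in\{1,2\}$ and $\nu+j\leq m$, then $c\leq m(\delta_1+\delta_j)+\nu$.
\end{lem}

\begin{proof}
The $\nu+j$ integers $c,\,c+1,\ldots,\,c+\nu+j-1$ belong to $S$ and are pairwise incongruent modulo $m$.
Therefore at least $\nu+j$ elements of $\ap(S)$ are at most $c+\nu+j-1$.
By Lemma \ref{sums}, at least $j$ of these have the form $w_h+w_k$ with $h,k\geq1$.
Such a sum either equals $2w_1$ or is at least $w_1+w_2$, so the largest of them is at least $w_1+w_j$. Thus
\begin{equation}\label{upper}
w_1+w_j\leq c+\nu+j-1.
\end{equation}
On the other hand, the integers $w_1+\delta_1m$ and $w_j+\delta_jm$ are at least $c$ by \eqref{depth},
and for $j=2$ they are distinct, being incongruent modulo $m$. Thus
\begin{equation}\label{lower}
w_1+w_j+m(\delta_1+\delta_j)\geq 2c+j-1.
\end{equation}
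Subtracting \eqref{upper} from \eqref{lower} gives $m(\delta_1+\delta_j)\geq c-\nu$.
\end{proof}

The theorem follows by choosing the better of the two bounds.

\begin{thm}[Sammartano]\label{main}
Every numerical semigroup with $2\nu\geq m$ satisfies $c\leq\nu n$.
\end{thm}

\begin{proof}
If $m\leq\nu$, then $c\leq m\delta_0\leq\nu n$.
Otherwise put $d=m-\nu$, so that $1\leq d\leq\nu$, and let $j=\min\{d,2\}$ and $s=\delta_1+\delta_j$.
Using \eqref{depth} in the first line and Lemma \ref{key} in the second, we get
\begin{align*}
c&\leq m\delta_0=\nu\delta_0+d\delta_0\leq \nu\delta_0+ds &&\text{if } \delta_0\leq s,\\
c&\leq ms+\nu=\nu(s+1)+ds\leq \nu\delta_0+ds &&\text{if } \delta_0\geq s+1.
\end{align*}
Moreover $ds\leq\nu(\delta_1+\delta_2)$:
for $d\geq 2$ this holds because $d\leq\nu$, and for $d=1$ because $ds=2\delta_1$ and $\nu\geq2$.
Hence $c\leq\nu(\delta_0+\delta_1+\delta_2)\leq\nu n$.
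\end{proof}

We close by indicating where the argument departs from the earlier ones.

\begin{rem}\label{why}
Suppose that $2\leq m-\nu\leq\nu$.
If $\delta_1+\delta_2\geq\delta_0$, then $\nu n\geq 2\nu\delta_0\geq m\delta_0\geq c$ at once.
The proofs in \cite{Sa}, \cite{Dh} and \cite{E2} compare sums of Ap\'ery elements with $w_{m-1}=c+m-1$.
In our notation, this comparison gives only $\delta_1+\delta_2\geq\delta_0-1$,
and the missing unit must then be recovered by further arguments.
Lemma \ref{key} shows that a missing unit forces $c\leq m\delta_0-(m-\nu)$,
and for $m=2\nu$ this saving is exactly the amount $\nu$ that is lost in $\nu n$.
\end{rem}

\begin{ex}
The unit can really be missing. Let $S=\langle4,7\rangle$, so that $m=2\nu=4$ and $c=18$.
Then $\ap(S)=\{0,7,14,21\}$ and $(\delta_0,\delta_1,\delta_2,\delta_3)=(5,3,1,0)$.
The bound $c\leq m\delta_0=20$ is too weak, since $\nu n=18$,
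whereas Lemma \ref{key} with $j=2$ gives the exact value $4\cdot4+2=18$.
\end{ex}

\end{document}
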